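\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\rr{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}

\title{Empty monochromatic simplices with exponentially many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether every large $k$-colored point set in general position in $\rr^d$ spans an empty monochromatic $d$-simplex. For $d\ge3$ this was known when $k\le d+1$ and open for every larger $k$. We prove it whenever
\[
 k\le 1+\frac{2^{d-1}}{d(d+1)}.
\]
The question for arbitrary $k$ remains open.

The same argument gives $\Omega(n^{d-3})$ such simplices among $n$ points when $k\le d+1$ and $d\ge41$, where the known bound for $k=d+1$ was linear. We also show that every $n$-point set in general position in $\rr^d$, with $n$ large, has a triangulation with at least $2^{\sqrt d-O(\log d)}\,n$ simplices. The previous bound was $dn+\Omega(\log n)$.
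\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\rr^d$ be a set of $n$ points in \emph{general position}, so that no hyperplane contains $d+1$ of them, and give each point one of $k$ colors. A \emph{simplex of $P$} is the convex hull of $d+1$ points of $P$. It is \emph{monochromatic} if its vertices have the same color, and \emph{empty} if its interior contains no point of $P$. We denote by $\kappa(d)$ the supremum of all $k$ for which every sufficiently large $k$-colored set in general position in $\rr^d$ has an empty monochromatic simplex.

Devillers, Hurtado, K\'arolyi, and Seara showed that $\kappa(2)=2$ \cite{Devillers2003}. Urrutia proved $\kappa(3)\ge4$ \cite{Urrutia2003}. Aichholzer, Fabila-Monroy, Hackl, Huemer, and Urrutia extended this to
\[
 \kappa(d)\ge d+1\qquad\text{for }d\ge3,
\]
and listed every case with $d\ge 3$ and $k\ge d+2$ as unknown \cite{Aichholzer2014}.

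Our main result settles these cases for up to exponentially many colors.

\begin{theorem}\label{thm:main}
For every $d\ge2$ we have
\[
 \kappa(d)\ge1+\left\lfloor\frac{2^{d-1}}{d(d+1)}\right\rfloor .
\]
Moreover, $\kappa(d)\ge d+2$ for every $d\ge11$.
\end{theorem}

For example, $\kappa(20)\ge1249$, where the earlier bound was $21$. For a given number $k$ of colors, the dimension required drops from $k-1$ to $\log_2k+2\log_2\log_2k+O(1)$. This falls short of the whole problem: we do not decide whether $\kappa(d)$ is finite for any $d\ge3$, and the case of five colors in $\rr^3$ stays open.

We also count the simplices. For $3\le k\le d$, the bound in \cite{Aichholzer2014} is $\Omega(n^{d-k+1+2^{-d}})$, and for $k=d+1$ it is $\Omega(n)$. One cannot expect more than $O(n^d)$, even with one color \cite{Barany1987}. For a positive integer $q$, define
\begin{equation}\label{eq:rho}
 \rho(d,q)=\frac{\binom{d+2q}{d+1}}{4q\binom{d+q}{d+1}}
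 =\frac1{4q}\prod_{i=0}^{d}\frac{2q+i}{q+i}
 =\frac1{4q}\prod_{i=1}^{q}\frac{d+q+i}{q-1+i}.
\end{equation}

\begin{theorem}\label{thm:count}
Fix $d\ge2$, $q\ge1$, and $k<\rho(d,q)+1$. For $n$ sufficiently large, every $k$-colored set of $n$ points in general position in $\rr^d$ has
\[
 \Omega\bigl(n^{\max\{d-2q+1,\,1\}}\bigr)
\]
empty monochromatic simplices.
\end{theorem}

Since $\rho(d,1)=(d+2)/4$, we get $\Omega(n^{d-1})$ simplices as soon as $d\ge4k-5$. Since $\rho(d,2)=(d+3)(d+4)/48$, we get $\Omega(n^{d-3})$ simplices for all $k\le d+1$ as soon as $d\ge41$. In general $\rho(d,q)\ge\frac1{4q}(1+\frac d{2q})^q$. If $k$ is bounded by a polynomial in $d$ and $d$ is large, the exponent is therefore $d-O(1)$.

Both theorems come from a blocking problem. We say that a point \emph{blocks} a simplex if it lies in its interior, and we write $\pi(P)$ for the smallest number of points that together block all simplices of $P$. In the plane, $\pi(P)\le2n-5$ by a result of Katchalski and Meir \cite{Katchalski1988}; higher-dimensional versions were studied by Cano, Hurtado, and Urrutia \cite{Cano2014}. The simplices of a triangulation need distinct blockers, and the bound $\kappa(d)\ge d+1$ was obtained in this way from a triangulation with $dn+\Omega(\log n)$ simplices.

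\begin{theorem}\label{thm:blocking}
Let $P$ be a set of $n$ points in general position in $\rr^d$, with $d\ge2$. For every $q\ge1$ we have $\pi(P)\ge\rho(d,q)(n-d-4q)$. In particular,
\[
 \pi(P)\ge\frac{2^{d-1}}{d(d+1)}\,n-O_d(1).
\]
\end{theorem}

The proof resembles the argument that Sober\'on \cite{Soberon2026}, building on Matou\v{s}ek \cite{Matousek2009}, used for codimension-one simplices on the moment curve. Instead of looking for disjoint simplices, one puts weights on a selected family, built from consecutive points, so that no blocker collects more than one unit of weight. On the moment curve, the weight at a blocker is controlled by an alternation property. For an arbitrary point set we control it with the Upper Bound Theorem.

Our last result concerns triangulations themselves. Edelsbrunner, Preparata, and West asked how small the largest triangulation of $n$ points in general position can be \cite{Edelsbrunner1990}. Brass gave upper bounds, such as $O(n^{5/3})$ in $\rr^3$ \cite{Brass2005}. The lower bound $dn+\Omega(\log n)$ of \cite{Aichholzer2014} has the same leading term as the one obtained by inserting points one at a time into a simplex. We show that the leading coefficient can be made larger than any polynomial in $d$.

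\begin{theorem}\label{thm:triangulation}
Let $d\ge16$ and $s=\lfloor\sqrt d/2\rfloor$. Every set $P$ of $n>d$ points in general position in $\rr^d$ has a triangulation with vertex set $P$ and at least
\[
 \binom{2s}{s}\left\lfloor\frac{n}{d+s+1}\right\rfloor
\]
simplices of dimension $d$. For large $n$, this is $2^{\sqrt d-O(\log d)}\,n$.
\end{theorem}

Section~\ref{sec:blocking} contains the proof of Theorem~\ref{thm:blocking}. We deduce Theorems~\ref{thm:main} and~\ref{thm:count} in Section~\ref{sec:colors}, and prove Theorem~\ref{thm:triangulation} in Section~\ref{sec:triangulations}.

\section{Blocking full-dimensional simplices}\label{sec:blocking}

We cover most of the point set by subsets of size $d+2q$, which we call \emph{windows}, and give the same weight to all simplices whose vertices lie in one window. Two facts make this work:
\begin{itemize}
 \item when $q$ is large, a point blocks only about a $2^{-d}$ fraction of the simplices of a window, and
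 \item there are about $n/(2q)$ windows whose convex hulls have pairwise disjoint interiors.
\end{itemize}

The first fact is a known consequence of McMullen's Upper Bound Theorem \cite{McMullen1970}; see the work of Welzl \cite{Welzl2001} and of Wagner and Welzl \cite{Wagner2001}. We recall the short derivation. The form of the theorem that we need says that a convex polytope of dimension $2m+1$ with at most $N$ facets has at most $2\binom{N-m-1}{m}$ vertices.

\begin{lemma}\label{lem:load}
Let $W$ be a set of $d+2q$ points in general position in $\rr^d$. Every point $x\in\rr^d$ blocks at most $2\binom{d+q}{d+1}$ simplices of $W$.
\end{lemma}

\begin{proof}
We may assume that $x$ blocks at least one simplex. After a small perturbation, $x$ still blocks every simplex that it blocked before, and it lies on no hyperplane spanned by $W$. Consider the polytope
\[
 K=\Bigl\{\lambda\in\rr^W:\ \lambda\ge0,\quad
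 \sum_{w\in W}\lambda_w=1,\quad \sum_{w\in W}\lambda_ww=x\Bigr\}.
\]
Since $x$ is in the interior of $\conv(W)$, some point of $K$ has all its coordinates positive. The $d+1$ equations are independent, so $K$ has dimension $2q-1$. It has at most $d+2q$ facets.

If $x$ blocks a simplex of $W$, its barycentric coordinates in that simplex form a vertex of $K$. The support of this vertex is the vertex set of the simplex, so different simplices give different vertices. The Upper Bound Theorem with $m=q-1$ and $N=d+2q$ bounds their number by
\[
 2\binom{d+q}{q-1}=2\binom{d+q}{d+1}.\qedhere
\]
\end{proof}

For the second fact, we order the points around a flat of codimension two, as was done for single simplices in \cite{Aichholzer2014}.

\begin{lemma}\label{lem:windows}
Let $X$ be a finite set in general position in $\rr^d$, and let $G\subset X$ have $d-1$ points. There is a family $\mathcal W_G$ of at least $(|X|-d-4q)/(2q)$ subsets of $X$ with the following properties.
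\begin{enumerate}
 \item Every $W\in\mathcal W_G$ contains $G$ and has $d+2q$ points.
 \item The convex hulls of the sets in $\mathcal W_G$ have pairwise disjoint interiors.
 \item If $W\in\mathcal W_G$, every point of $X$ in the interior of $\conv(W)$ belongs to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Project $\rr^d$ onto a plane along $\aff(G)$, so that $G$ is sent to the origin. By general position, the remaining points of $X$ are sent to nonzero vectors with distinct directions. Call these points $x_0,x_1,\dots,x_{|X|-d}$, in counterclockwise order. For $1\le i\le\lfloor(|X|-d)/(2q)\rfloor$, put
\[
 W_i=G\cup\{x_{2q(i-1)},x_{2q(i-1)+1},\dots,x_{2qi}\}.
\]
This set has $(d-1)+(2q+1)=d+2q$ points. Let $S_i$ be the closed sector swept counterclockwise from the direction of $x_{2q(i-1)}$ to that of $x_{2qi}$.

The sectors have disjoint interiors and their angles add up to less than $2\pi$. At most one of them has an angle of $180^\circ$ or more, and we discard the corresponding set $W_i$. Let $\mathcal W_G$ consist of the other sets, of which there are at least $(|X|-d)/(2q)-2$.

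For $W_i\in\mathcal W_G$, the sector $S_i$ is convex and contains the image of $W_i$. The projection is an open map, so it sends the interior of $\conv(W_i)$ into the interior of $S_i$. This proves (2). It also proves (3), because a point of $X$ whose image is in the interior of $S_i$ belongs to $W_i$.
\end{proof}

We can now carry out the charging argument. The statement below is slightly stronger than Theorem~\ref{thm:blocking} requires, since we will also use it to count simplices.

\begin{lemma}\label{lem:charge}
Let $X$, $G$, and $\mathcal W_G$ be as in Lemma~\ref{lem:windows}, and let $Q\subset\rr^d$ be finite. There are at most $|Q|/(2q\rho(d,q))$ windows $W\in\mathcal W_G$ such that every simplex of $W$ is blocked by a point of $Q$.
\end{lemma}

\begin{proof}
Give every simplex of every window the weight $1/\bigl(2\binom{d+q}{d+1}\bigr)$. By \eqref{eq:rho}, the simplices of one window have total weight
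\[
 \frac{\binom{d+2q}{d+1}}{2\binom{d+q}{d+1}}=2q\rho(d,q).
\]
A point of $Q$ blocks simplices of at most one window, by Lemma~\ref{lem:windows}(2). By Lemma~\ref{lem:load}, the simplices that it blocks have total weight at most one. The total weight of the blocked simplices is therefore at most $|Q|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
We may assume $n>d+4q$. Suppose that $Q$ blocks every simplex of $P$. Apply Lemmas~\ref{lem:windows} and~\ref{lem:charge} with $X=P$ and any $G$. We obtain
\[
 \frac{n-d-4q}{2q}\le|\mathcal W_G|\le\frac{|Q|}{2q\rho(d,q)},
\]
which is the first claim.

For the second claim, observe that for $i\ge0$
\[
 \frac{2q+i}{q+i}=2\left(1+\frac{i}{2q+i}\right)^{-1}\ge2e^{-i/(2q)}.
\]
Take $q=\binom{d+1}2$, so that $\sum_{i=0}^d i/(2q)=1/2$. Then \eqref{eq:rho} gives
\begin{equation}\label{eq:exponential}
 \rho\left(d,\tbinom{d+1}2\right)\ge\frac{2^{d}}{\sqrt e\,d(d+1)}>\frac{2^{d-1}}{d(d+1)},
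\end{equation}
as required.
\end{proof}

\section{Empty monochromatic simplices}\label{sec:colors}

We apply the previous section to a largest color class, with the points of the other colors as blockers.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $\rho=\rho(d,q)$. Let $X$ be a largest color class of $P$, whose points we call red, and let $Q=P\setminus X$. Then $|X|\ge n/k$ and $|Q|\le(k-1)|X|$.

Fix a set $G$ of $d-1$ red points. Call $W\in\mathcal W_G$ \emph{good} if some simplex of $W$ is blocked by no point of $Q$. By Lemmas~\ref{lem:windows} and~\ref{lem:charge}, the number of good windows is at least
\[
 \frac{|X|-d-4q}{2q}-\frac{(k-1)|X|}{2q\rho}
 =\frac{|X|}{2q}\left(1-\frac{k-1}{\rho}\right)-\frac{d+4q}{2q}.
\]
Since $k-1<\rho$, this is $\Omega(n)$, with a constant that depends only on $d$, $q$, and $k$.

In a good window $W$, choose a simplex $\sigma$ of minimum volume among the simplices of $W$ that no point of $Q$ blocks. We claim that $\sigma$ is empty. Otherwise its interior contains a red point, which belongs to $W$ by Lemma~\ref{lem:windows}(3). Replacing a vertex of $\sigma$ by this point gives a smaller simplex of $W$ contained in $\sigma$, contrary to the choice of $\sigma$.

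Different windows of $\mathcal W_G$ give different simplices, as their hulls have disjoint interiors. There are $\Omega(n^{d-1})$ choices for $G$, so we have found $\Omega(n^d)$ pairs $(G,\sigma)$ in which $\sigma$ is an empty red simplex.

It remains to bound the number of pairs with a given $\sigma$. The simplex $\sigma$ uses all but $2q-1$ points of its window, and the window contains $G$. Hence at most $\min\{2q-1,d-1\}$ points of $G$ are not vertices of $\sigma$, and there are $O(n^{\min\{2q-1,d-1\}})$ choices for $G$. Dividing, we obtain $\Omega(n^{\max\{d-2q+1,1\}})$ different empty red simplices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k-1\le2^{d-1}/(d(d+1))$, then \eqref{eq:exponential} shows that Theorem~\ref{thm:count} applies with $q=\binom{d+1}2$. This proves the first claim.

The inequality $2^{d-1}\ge d(d+1)^2$ holds for $d=12$, where it reads $2048\ge2028$. It persists for larger $d$, because the left side doubles at each step and the right side grows by a smaller factor. This gives $\kappa(d)\ge d+2$ for $d\ge12$. For $d=11$ we take $q=20$ and compute
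\[
 \rho(11,20)=\frac{\binom{51}{12}}{80\binom{31}{12}}
 =\frac{158753389900}{80\cdot141120525}>14.
\]
Theorem~\ref{thm:count} then gives $\kappa(11)\ge15$.
\end{proof}

\section{Large triangulations}\label{sec:triangulations}

The simplices of a window overlap, so the weights of Section~\ref{sec:blocking} do not produce a triangulation. Here we look for many simplices of one window that can be used at the same time.

Let $W\subset\rr^d$ be in general position and let $\omega:W\to\rr$ be a height function. A simplex of $W$ is \emph{lower} if there is an affine function $h$ that equals $\omega$ on its vertices and satisfies $h<\omega$ on the rest of $W$. For generic heights, the lower simplices triangulate $\conv(W)$, possibly without using all points of $W$ \cite{DeLoera2010}.

Under Gale duality, lower simplices correspond to simplicial cones that contain a given vector. We find a vector in many cones with B\'ar\'any's proof of the first selection lemma \cite{Barany1982}, which combines two results.
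\begin{itemize}
 \item Tverberg's theorem \cite{Tverberg1966}: any $(r-1)s+1$ or more points of $\rr^{s-1}$ can be split into $r$ parts whose convex hulls have a common point.
 \item The colorful Carath\'eodory theorem for cones \cite{Barany1982}: if $B_1,\dots,B_s\subset\rr^s$ and $v\in\cone(B_j)$ for all $j$, then $v\in\cone\{b_1,\dots,b_s\}$ for some choice of $b_j\in B_j$.
\end{itemize}

\begin{lemma}\label{lem:gale}
Let $s\ge2$, and let $W$ be a set of $N=d+s+1$ points in general position in $\rr^d$, where $N\ge4s^2$. There is an arbitrarily small perturbation $W'$ of $W$ and a height function on $W'$ with at least $\binom{2s}s$ lower simplices.
\end{lemma}

\begin{proof}
Let
\[
 D=\Bigl\{\alpha\in\rr^W:\ \sum_w\alpha_w=0,\quad\sum_w\alpha_ww=0\Bigr\}
\]
be the space of affine dependencies of $W$. It has dimension $s$, and $D^\perp$ consists of the restrictions to $W$ of affine functions. Write a basis of $D$ as the rows of a matrix, and call its columns $u_w\in\rr^s$. These vectors add up to zero. Any $s$ of them are linearly independent, since no nonzero dependency is supported on the other $d+1$ points.

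Choose a linear functional $\varphi$ that vanishes on no $u_w$ and is positive on at least $N/2\ge2s^2$ of them. Take $2s^2$ of these vectors and rescale them to lie in the hyperplane $\varphi=1$. Tverberg's theorem splits the rescaled vectors into $2s$ parts whose convex hulls share a point $v$. By Carath\'eodory's theorem, we can shrink each part to at most $s$ vectors whose convex hull still contains $v$. We then distribute the unused vectors so that every part has exactly $s$. Undoing the rescaling, we obtain disjoint bases $B_1,\dots,B_{2s}$ among the $u_w$ with $0\ne v\in\cone(B_j)$ for every $j$.

Next we perturb. The bases are disjoint, so we can move each of them slightly to put $v$ in the interior of its cone. After a further small perturbation, $v$ is not in the linear span of any $s-1$ vectors of $B_1\cup\dots\cup B_{2s}$. Some $u_w$ has $\varphi(u_w)<0$ and so belongs to no $B_j$; we adjust it to make the total sum zero again. Call the resulting vectors $u'_w$.

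The row space $D'$ of the new matrix is close to $D$ and orthogonal to the all-ones vector. Project the $d$ coordinate functions of $W$ orthogonally onto $D'^\perp$, and use the results as the coordinate functions of a point set $W'$. This set is close to $W$. Its coordinate functions and the all-ones vector are still independent, so they span $D'^\perp$.

Choose heights $\omega$ with $\sum_w\omega_wu'_w=v$. For any $s$ of the $2s$ bases, the colorful Carath\'eodory theorem gives a set $I$ of $s$ indices, one from each of these bases, with
\[
 v=\sum_{w\in I}c_wu'_w,\qquad c_w\ge0 .
\]
All these coefficients are positive, since $v$ is not spanned by $s-1$ of the vectors. Put $c_w=0$ for $w\notin I$. Then $\sum_w(\omega_w-c_w)u'_w=0$, which means that $\omega-c\in D'^\perp$. Therefore $\omega-c$ is the restriction to $W'$ of an affine function $h$. We have $h<\omega$ on $I$ and $h=\omega$ on the other $d+1$ points, so those points span a lower simplex. Different choices of $s$ bases give different sets $I$, and hence different lower simplices.
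\end{proof}

To combine the windows, we separate them by parallel hyperplanes and bend the height function at each hyperplane.

\begin{proof}[Proof of Theorem~\ref{thm:triangulation}]
Put $N=d+s+1$ and $t=\lfloor n/N\rfloor$, and note that $N\ge4s^2$. Order $P$ by a linear functional $\ell$ that takes distinct values on it. Split it into consecutive groups $W_1,\dots,W_t$ of $N$ points, followed by fewer than $N$ remaining points. Choose numbers $a_1<\dots<a_t$ such that $a_i$ is larger than $\ell$ on $W_i$ and smaller than $\ell$ on all later points.

Apply Lemma~\ref{lem:gale} to each group. If the perturbations are small, they preserve these inequalities and the orientation of every $(d+1)$-tuple of $P$. The triangulations of a point set depend only on those orientations \cite[Corollary 4.1.44]{DeLoera2010}, so we may replace $P$ by the perturbed set. We now have a function $\omega$ on $P$, equal to zero on the remaining points, for which each $W_i$ has at least $\binom{2s}s$ lower simplices.

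Define
\[
 \psi(x)=\sum_{j=1}^t\max\{0,\ell(x)-a_j\},
 \qquad
 \psi_i(x)=\sum_{j<i}\bigl(\ell(x)-a_j\bigr).
\]
The function $\psi_i$ is affine, equals $\psi$ on $W_i$, and is strictly smaller than $\psi$ on $P\setminus W_i$. Let $\sigma$ be a lower simplex of $W_i$, with affine function $h$. For all small $\varepsilon>0$, the function $\psi_i+\varepsilon h$ equals $\psi+\varepsilon\omega$ on the vertices of $\sigma$ and is strictly smaller on the rest of $P$. Thus, for $\varepsilon$ small enough, $P$ has at least $t\binom{2s}s$ lower simplices with respect to the heights $\psi+\varepsilon\omega$.

These simplices remain lower after a small generic perturbation of the heights, so they belong to a triangulation of $\conv(P)$. Finally, insert the unused points of $P$ one at a time. By general position each lies in the interior of a simplex, and its insertion replaces that simplex by $d+1$ new ones. The result has vertex set $P$ and at least $t\binom{2s}s$ simplices. The asymptotic form follows from $\binom{2s}s\ge4^s/(2s+1)$.
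\end{proof}

\section{Remarks}

When $k$ is too large for Theorem~\ref{thm:count}, the weights still give an almost empty simplex, in the sense studied for the plane in \cite{Bhattacharya2026}. For large $n$, the hull of some window has at most $2q(k-1)$ points of $Q$ in its interior. By Lemma~\ref{lem:load}, a simplex of that window is blocked on average by at most $(k-1)/\rho(d,q)$ of them. Shrinking a simplex as in Section~\ref{sec:colors}, we obtain a monochromatic simplex with at most $(k-1)/\rho(d,q)$ points of $P$ in its interior.

For fixed $d$, the numbers $\rho(d,q)$ are bounded, so the argument cannot show that $\kappa(d)$ is infinite. That would follow from a lower bound on $\pi(P)$ that is superlinear in $n$ for all sets in general position. Two smaller questions are whether the coefficient in Theorem~\ref{thm:triangulation} can be made exponential in $d$, and whether the exponent in Theorem~\ref{thm:count} can be raised to $d$.

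\subsection*{Use of AI disclosure}

This manuscript, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{Aichholzer2014}
O.~Aichholzer, R.~Fabila-Monroy, T.~Hackl, C.~Huemer, and J.~Urrutia,
\emph{Empty monochromatic simplices}, Discrete Comput. Geom. \textbf{51} (2014), 362--393.

\bibitem{Barany1982}
I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{Barany1987}
I.~B\'ar\'any and Z.~F\"uredi, \emph{Empty simplices in Euclidean space}, Canad. Math. Bull. \textbf{30} (1987), 436--445.

\bibitem{Bhattacharya2026}
B.~B. Bhattacharya, S.~Das, Sk~S. Islam, A.~Mohapatra, and S.~Sen,
\emph{Almost empty monochromatic triangles with many colors}, arXiv:2609.12325 (2026).

\bibitem{Brass2005}
P.~Brass, \emph{On the size of higher-dimensional triangulations}, Combinatorial and Computational Geometry, MSRI Publications, vol.~52, Cambridge University Press, 2005.

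\bibitem{Cano2014}
J.~Cano, F.~Hurtado, and J.~Urrutia, \emph{Stabbing simplices of a point set with segments and triangles}, Comput. Geom. \textbf{47} (2014).

\bibitem{DeLoera2010}
J.~A. De~Loera, J.~Rambau, and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{Devillers2003}
O.~Devillers, F.~Hurtado, G.~K\'arolyi, and C.~Seara,
\emph{Chromatic variants of the Erd\H{o}s--Szekeres theorem on points in convex position}, Comput. Geom. \textbf{26} (2003), 193--208.

\bibitem{Edelsbrunner1990}
H.~Edelsbrunner, F.~P. Preparata, and D.~B. West, \emph{Tetrahedrizing point sets in three dimensions}, J. Symbolic Comput. \textbf{10} (1990), 335--347.

\bibitem{Katchalski1988}
M.~Katchalski and A.~Meir, \emph{On empty triangles determined by points in the plane}, Acta Math. Hungar. \textbf{51} (1988), 323--328.

\bibitem{Matousek2009}
J.~Matou\v{s}ek, \emph{Blocking visibility for points in general position}, Discrete Comput. Geom. \textbf{42} (2009), 219--223.

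\bibitem{McMullen1970}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem{Soberon2026}
P.~Sober\'on, \emph{Blocking codimension-one simplices on the moment curve}, arXiv:2608.09829 (2026).

\bibitem{Tverberg1966}
H.~Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem{Urrutia2003}
J.~Urrutia, \emph{Coloraciones, tetraedralizaciones, y tetraedros vac\'ios en coloraciones de conjuntos de puntos en $\rr^3$}, X Encuentros de Geometr\'ia Computacional, Sevilla, 2003.

\bibitem{Wagner2001}
U.~Wagner and E.~Welzl, \emph{A continuous analogue of the upper bound theorem}, Discrete Comput. Geom. \textbf{26} (2001), 205--219.

\bibitem{Welzl2001}
E.~Welzl, \emph{Entering and leaving $j$-facets}, Discrete Comput. Geom. \textbf{25} (2001), 351--364.

\end{thebibliography}

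\end{document}
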